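# Robust heterodimensional cycles from a symmetric pair of homoclinic tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Turaev proved that two-parameter unfoldings of a symmetric pair of homoclinic tangencies to an area-expanding saddle contain heterodimensional cycles. They assumed two further inequalities on the multipliers and left open whether these are needed. We remove both inequalities. We also show that the same family contains open sets of parameters with $C^1$-robust heterodimensional cycles through the original saddle. The result applies to symmetric periodic forcing of the classical Lorenz system, which the inequalities excluded.

## 1. Results

The *index* of a transitive hyperbolic set is its unstable dimension. Two compact transitive hyperbolic sets of different indices form a *heterodimensional cycle* if the unstable set of each meets the stable set of the other. The cycle is *$C^1$-robust* if their continuations form a cycle for every $C^1$-close diffeomorphism [BD08].

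Let $R$ be a $C^r$ involution of a manifold of dimension at least three, where $r=3,\dots,\infty,\omega$. A map is *symmetric* if it commutes with $R$. Let $F$ be a symmetric $C^r$ diffeomorphism with a periodic point $O=RO$. Our hypotheses are:

**(H1)** The multipliers $\gamma,\lambda,\lambda_1,\lambda_2,\dots$ of $O$ satisfy $|\lambda_i|<|\lambda|<1<|\gamma|$ and $|\lambda\gamma|>1$. The derivative $DR(O)$ acts as $+1$ on the $\lambda$-eigenline and as $-1$ on the $\gamma$-eigenline.

**(H2)** $O$ has an orbit $\Gamma$ of quadratic homoclinic tangency. It does not lie in the strong stable manifold, and along $\Gamma$ the extended unstable manifold is transverse to the strong stable foliation of $W^s(O)$.

Then $R\Gamma$ is a second such orbit. An *unfolding* is a $C^r$ two-parameter family $F_\varepsilon$ of symmetric diffeomorphisms through $F$ for which the splitting parameter $\mu$ of $\Gamma$ and the modulus
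$$\theta=-\ln|\lambda|/\ln|\gamma|$$
are local coordinates on the parameter plane. We write $\varepsilon=(\mu,\theta)$ and $F=F_{(0,\theta^*)}$.

### Previous results

This is the setting of Li and Turaev [LT20, conditions (C1)–(C3)]. Their main theorem gives a sequence of parameters tending to $(0,\theta^*)$ at which $O$ forms a cycle with a periodic saddle of index two. It requires the additional condition
$$|\lambda_i|<\lambda^2,\qquad |\lambda|\,|\gamma|^{1/2}<1. \tag{C4}$$
They state that they do not know whether the theorem holds without (C4). When (C4) fails, their construction breaks the symmetry in order to split the two tangencies independently.

Li and Turaev later proved that any cycle with index difference one can be $C^r$-approximated by $C^1$-robust cycles [LT24]. To apply that theory inside a given family, one needs a non-degenerate cycle which the family unfolds properly. Li, Li, Shinohara and Turaev [LLST] obtained robust cycles in two-parameter unfoldings of a single tangency when a leading multiplier is non-real; see also [BDP]. These works do not remove (C4), and I know of no work that does.

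### New results

**Theorem.** *Assume (H1) and (H2). Let $F_\varepsilon$ be any unfolding, and let $\mathcal U$ be any neighbourhood of the closure of $\Gamma\cup R\Gamma$. Then every neighbourhood of $(0,\theta^*)$ contains:*

*(a) a parameter at which $O$ and a periodic saddle of index two form a heterodimensional cycle in $\mathcal U$;*

*(b) a non-empty open set of parameters at which $O$ and a transitive hyperbolic set of index two form a $C^1$-robust heterodimensional cycle in $\mathcal U$.*

Applying $R$ gives the mirror cycles. Part (a) is the theorem of [LT20] without (C4). Part (b) strengthens its conclusion even when (C4) holds. Robustness refers to all perturbations, symmetric or not.

The remaining inequality $|\lambda\gamma|>1$ cannot be dropped. If $|\lambda\gamma|<1$, the return maps near $\Gamma\cup R\Gamma$ contract areas, so there are no saddles of index two.

**Corollary A.** *In any unfolding there is a residual set of $\theta$ near $\theta^*$ for which the one-parameter family $\mu\mapsto F_{(\mu,\theta)}$ has robust cycles through $O$ on intervals accumulating at $\mu=0$.*

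**Corollary B.** *Let $3\le r\le\infty$. A symmetric diffeomorphism satisfying (H1) and having any homoclinic tangency to $O$ is a $C^r$-limit of symmetric diffeomorphisms with robust cycles through $O$. Hence robust cycles are open and dense in every open set of symmetric diffeomorphisms in which such tangencies are dense.*

**Corollary C.** *Let $X$ be a smooth Lorenz-like vector field, in the sense of [ABS], symmetric under a linear involution. Suppose its time-$\tau$ map satisfies (H1) at the equilibrium. For every finite $r$ there are symmetric $\tau$-periodic perturbations, arbitrarily $C^r$-small on the trapping region, whose period map has a robust cycle through $O$ inside its chain-transitive attractor. They can be taken polynomial in space and trigonometric polynomial in time. This applies to the Lorenz system at the classical parameters $(10,28,8/3)$.*

### Method

In [LT20], condition (C4) makes the strong stable leaves between $\Gamma$ and $R\Gamma$ straight up to a prescribed exponentially small error. We need no such estimate. The main new step, Proposition 4, finds a curve of tangencies along which two transverse homoclinic points exchange their order across the strong stable foliation. If the leaves bend little, the exchange comes from a resonance $\lambda^k\gamma^m\approx\text{const}$, as in [LT20]. If they bend more, the bending itself forces an exchange along a different curve.

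Section 5 turns the exchange into a cycle, using a Hénon-type rescaling as in [GST]. Section 6 makes the cycle robust with a blender [BD96], built from return maps of the kind used in [BD08, LT24].

## 2. Preliminaries

Throughout, $o(1)$ is uniform on the compact parameter set under consideration. Dots denote components of tangent vectors.

### The local map

We use the following normal form [GST, Lemmas 6 and 7], which is also the one used in [LT24]. Let $T_0$ be a $C^r$ family, $r\ge3$, with a saddle fixed point. Suppose one stable multiplier $\lambda$ is larger in modulus than all other stable multipliers. Near any given parameter there are coordinates $(x,y,z)$ on a box around the saddle, with $x$ weak stable, $y$ unstable and $z$ strong stable, in which the linear part is block diagonal and the following hold.

**(N1)** The coordinate change and its phase derivatives of order at most two are $C^1$ in the point and the parameter. We have $W^s_{loc}=\{y=0\}$ and $W^u_{loc}=\{x=z=0\}$. On $W^s_{loc}$, the map $T_0$ multiplies $x$ by $\lambda$. The field of subspaces $\{\dot z=0\}$ along $W^u_{loc}$ is invariant.

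**(N2)** For large $k$, an orbit in the box goes from $(x_0,y_0,z_0)$ to $(x_k,y_k,z_k)$ in $k$ steps if and only if
$$x_k=\lambda^k(x_0+o(1)),\qquad z_k=\lambda^k o(1),\qquad y_0=o(1).$$
Here the $o(1)$ are functions of $(x_0,y_k,z_0)$ that tend to zero in $C^1$.

From now on, $T_0$ is the period map at $O$. Replacing it by its square, we assume $\lambda,\gamma>0$. Thus $\lambda=\gamma^{-\theta}$. For this saddle more is known; see [GST] and [LT20, Section 2 and Appendix A.1–A.2], where this part does not use (C4).

**(N3)** We have $R(x,y,z)=(x,-y,R_0z)$ with $R_0$ linear, and
$$x_k=\lambda^k(x_0+o(1)),\qquad z_k=\lambda^k o(1),\qquad y_0=\gamma^{-k}(y_k+o(1)), \tag{1}$$
with $o(1)$ in $C^2$. The $\varepsilon$-derivatives of the three right-hand sides tend to zero.

We take the box to be $R$-invariant.

### Transition maps

A *transition map* $T=(T^x,T^y,T^z)$ of a homoclinic orbit is an iterate of $F_\varepsilon$ that sends a *departure point* $(0,y^-,0)$ of the orbit to an *arrival point* $(x^+,0,z^+)$. Both points are interior to the box, and $T$ is restricted to a small neighbourhood of the first. The orbit and the map are *regular* if
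$$x^+\ne0,\qquad J(T):=\det\frac{\partial(T^x,T^y)}{\partial(x,y)}\ne0.$$
For $\Gamma$ this is the second sentence of (H2). The mirror orbit has transition map $RTR$ and the same $x^+$.

The *slope* of a plane $\dot z=L(\dot x,\dot y)$ is $\|L\|$.

**Lemma 1.** *A regular transition map sends planes of sufficiently small slope to planes of bounded slope. The map $T_0^k$ sends planes of bounded slope to planes of slope $o(1)$, preserving the orientation given by $(\dot x,\dot y)$. Hence a homoclinic orbit made of regular transitions separated by sufficiently long passages near $O$ is regular.*

*Proof.* The first statement follows from $J(T)\neq0$. By (1), a plane of bounded slope can be parametrized by $(\dot x_0,\dot y_k)$. With errors $E=o(|\dot x_0|+|\dot y_k|)$, we then have
$$\dot x_k=\lambda^k(\dot x_0+E),\qquad \dot z_k=\lambda^kE,\qquad \dot y_0=\gamma^{-k}(\dot y_k+E).$$
This gives the second statement. For the third, follow the plane $\{\dot z=0\}$ along the orbit. ∎

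### Tangency curves

Near a regular quadratic tangency, define $y^-(\varepsilon)$ by $\partial_yT^y(0,y^-,0)=0$. At the point $(0,y^-,0)$ put
$$\Delta=T^y,\quad x^+=T^x,\quad b=\partial_yT^x,\quad c=\partial_xT^y,\quad d=\tfrac12\partial_y^2T^y.$$
These are $C^1$ functions of $\varepsilon$. Since $J(T)=-bc$, we have $bcd\,x^+\ne0$.

A *tangency curve* is a graph $\mu=g(\theta)$ over a compact interval along which a regular quadratic tangency persists, with $\Delta=0$ and $\partial_\mu\Delta\ne0$. Segments of $\{\mu=0\}$ are examples.

A *transverse orbit along the curve* is a continuous family $H$ of regular transverse homoclinic orbits. It continues to a thin strip around the curve. Write $T_H$ for its transition map, $y_H$ for its departure coordinate and $x_H$ for its arrival coordinate.

Given $H$, define pieces of $W^u(O)$ and $W^s(O)$ by
$$\ell_k=T_0^kT_H(W^u_{loc}),\qquad S_m^+=T_0^{-m}T_H^{-1}(W^s_{loc}),\qquad S_m^-=RS_m^+.$$
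Put $\ell_\infty=W^u_{loc}$. By (1) and the implicit function theorem, these are graphs across the box:
$$\ell_k:\ (x,z)=\lambda^k\big((x_H,0)+o(1)\big),\qquad S_m^\pm:\ y=\pm\gamma^{-m}(y_H+o(1)). \tag{2}$$
The $o(1)$ are small in $C^2$, and the $\varepsilon$-derivatives of the graphs tend to zero.

**Lemma 2.** *Let $k\le\infty$ and $m<\infty$ be large. On a thin strip around the tangency curve, the height of $T(\ell_k)$ above $S_m^\pm$, as a function of $y$ near $y^-$, has a unique critical point, at $y^-+O(\lambda^k+\gamma^{-m})$. Its critical value is*
$$\Delta^\pm_{k,m}=\Delta+\lambda^k(cx_H+o(1))\mp\gamma^{-m}(y_H+o(1)). \tag{3}$$
*The sets $\{\Delta^\pm_{k,m}=0\}$ are tangency curves over the same interval, converging to the given curve. For the sign $+$, their arrival points converge to that of $H$. Where $d\,\Delta^\pm_{k,m}<0$, the set $T(\ell_k)\cap S_m^\pm$ consists of two regular transverse homoclinic points.*

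*Proof.* By (2), the height is
$$T^y(0,y,0)+\lambda^k\big(x_H\,\partial_xT^y(0,y,0)+o(1)\big)\mp\gamma^{-m}(y_H+o(1)).$$
It differs from $T^y(0,y,0)$ by $O(\lambda^k+\gamma^{-m})$ in $C^2$. This gives the critical point, formula (3) and the number of zeros.

The $\varepsilon$-derivative of a critical value is the $\varepsilon$-derivative of the function at the critical point. Hence $\Delta^\pm_{k,m}\to\Delta$ in $C^1$. Its zero set is therefore a graph of quadratic tangencies, which $\mu$ splits with non-zero speed. Regularity follows from Lemma 1. Finally, $T_0^mS_m^+$ shrinks to the departure point of $H$. ∎

Each construction below produces orbits arbitrarily close to the closure of the union of the orbits already constructed and their mirror images. Taking $\mathcal U$ open and $R$-invariant, we can therefore keep all of them in $\mathcal U$.

## 3. Arranging a sign

**Lemma 3.** *Arbitrarily close to any short segment of $\{\mu=0\}$ there is a tangency curve with a transverse orbit $H$ along it such that $cd\,x_H<0$.*

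*Proof.* Let $T$ be the transition map of $\Gamma$, and put $Y=y-y^-$. The arcs of $T_0^kT(W^u_{loc})$ are found by solving
$$T^y(0,y^-+Y,0)=\gamma^{-k}(y_k+o(1)) \tag{4}$$
for $Y$ as a function of $y_k$. The left side is $\Delta+dY^2+o(Y^2)$. If $Y(y_k)\to0$ in $C^1$ or $C^2$, then by (1) the corresponding arc is
$$(x,z)=\lambda^k\big((x^+,0)+o(1)\big) \tag{5}$$
in the same topology.

*Case $cd\,x^+<0$.* Keep $\mu=0$. Take $y_k$ near whichever of $\pm y^-$ has the sign of $d$. Then (4) has a solution $Y\asymp\gamma^{-k/2}$, with derivative $O(\gamma^{-k/2})$. Applying $R$ if necessary, we obtain an arc (5) of $W^u(O)$ over a neighbourhood of $y^-$.

On this arc, for $y-y^-=O(\lambda^{k/2})$,
$$T^y=d(y-y^-)^2+\lambda^k(cx^++o(1)).$$
The derivative is $2d(y-y^-)+o(\lambda^{k/2})$. So $T^y$ has two simple zeros. Either gives a transverse orbit $H$, regular by Lemma 1, with $x_H$ close to $x^+$.

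*Case $cd\,x^+>0$.* Consider parameters with $-\Delta/(cx^+\lambda^k)\in[\frac12,2]$. Then $d\Delta<0$, so $\Gamma$ has split into two transverse orbits. Let $H$ be one of them. Again $x_H$ is close to $x^+$.

Since $\gamma^{-k}=o(\lambda^k)$, equation (4) has two solutions $Y\asymp\pm\lambda^{k/2}$ for $y_k$ near $y^-$. Implicit differentiation gives
$$Y'=O(\gamma^{-k}\lambda^{-k/2}),\quad Y''=O(\gamma^{-k}\lambda^{-k/2}+\gamma^{-2k}\lambda^{-3k/2}),\quad \partial_\mu Y=O(\lambda^{-k/2}).$$
Thus both arcs satisfy (5) in $C^2$, and their $\mu$-derivatives tend to zero. On either arc, $T^y$ has critical value $\Delta+\lambda^k(cx^++o(1))$, with $\mu$-derivative $\partial_\mu\Delta+o(1)$. Each arc therefore gives a tangency curve with transition map $\tilde T=TT_0^kT$.

Its coefficients satisfy
$$\tilde b=(b+o(1))/Y',\qquad \tilde d=(d+o(1))/(Y')^2,\qquad -\tilde b\tilde c=J(\tilde T)>0.$$
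The last inequality follows from Lemma 1, since $T$ occurs twice in $\tilde T$. The derivative $Y'$ has opposite signs on the two arcs. Hence so does $\tilde c\tilde d$, and one of the two curves has $\tilde c\tilde d\,x_H<0$. ∎

## 4. Two homoclinic points exchange their order

**Proposition 4.** *Arbitrarily close to $(0,\theta^*)$ there is a tangency curve with a transverse orbit $H$ along it such that $x_H-x^+$ has opposite signs at the two ends of the curve.*

*Proof.* It suffices to find a tangency curve with two transverse orbits $H_1,H_2$ such that $x_{H_1}-x_{H_2}$ has opposite signs at its ends. Indeed, Lemma 2 applied to $H_1$ then gives a nearby tangency curve whose $x^+$ is arbitrarily close to $x_{H_1}$, and we take $H=H_2$.

Start with the curve and the orbit $H$ from Lemma 3, over an interval $\Theta$. Reversing the $y$-axis and replacing $H$ by $RH$ if necessary, assume
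$$d>0,\qquad y_H>0,\qquad \alpha:=-cx_H>0.$$
Put $h_m=\gamma^{-m}y_H$. Orient all curves by increasing $\theta$.

*Step 1: two intersecting tangency curves.* Fix large $k_0,m_0$ with $m_0/k_0$ close to the midpoint of $\Theta$, and let $\mathcal C'=\{\Delta^-_{k_0,m_0}=0\}$. On $\mathcal C'$, formula (3) gives
$$\Delta=\gamma^{-\theta k_0}(\alpha+o(1))-\gamma^{-m_0}(y_H+o(1)).$$
So $\Delta>0$ at the initial point of $\mathcal C'$, and $\Delta<0$ at its final point $\varepsilon'$.

Now let $m\to\infty$ with $\mathcal C'$ fixed, and put $\mathcal C_m=\{\Delta^-_{\infty,m}=0\}$. Since $\Delta^-_{\infty,m}\to\Delta$, this function has a last zero $\varepsilon_m$ on $\mathcal C'$ and is negative afterwards. Thus $\varepsilon_m\in\mathcal C'\cap\mathcal C_m$. Its $\theta$-coordinate stays bounded away from the right end of $\Theta$.

*Step 2: a coordinate on $S_m^+$.* Parametrize $T_H^{-1}(W^s_{loc})$ by $(x,z)$. On this hypersurface, the $x$-derivative of $T_H^x$ at the departure point is
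$$a_H=J(T_H)/\partial_yT_H^y\ne0.$$
By (1), the $x$-coordinate of $T_HT_0^m$ on $S_m^+$ can therefore be written as $x_H+a_H\lambda^m\pi_m$, where
$$\pi_m(x,z)=x+o(1)\quad\text{in }C^1. \tag{6}$$
It is enough to find two regular transverse homoclinic points in $S_m^+$ whose $\pi_m$-values exchange order along an arc of $\mathcal C'$ or $\mathcal C_m$.

*Step 3: the intervals.* Define closed intervals $I$ and $I_k$, for $k\le\infty$, by their endpoints:
$$\partial I=\pi_m\big(T(\ell_\infty)\cap S_m^+\big),\qquad \partial I_k=\pi_m\big(R(T(\ell_k)\cap S_m^-)\big).$$
Since $b\neq0$, formula (6) shows that two distinct points of either pair have distinct $\pi_m$-values. By (3), $\Delta^+_{\infty,m}<\Delta^-_{\infty,m}$. So $I$ is a non-degenerate interval wherever $\Delta^-_{\infty,m}\le0$.

On $\mathcal C_m$, the interval $I_\infty$ is a single point $P$, and $\Delta=-h_m(1+o(1))$. Put
$$\sigma=\frac{\alpha\lambda^k}{h_m}=\frac{\alpha}{y_H}\gamma^{m-\theta k},\qquad L_m=|b|\sqrt{h_m/d}.$$
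At points of $\mathcal C_m$ where $\sigma\ge1$, formula (3) gives
$$\Delta^+_{\infty,m}=-2h_m(1+o(1)),\qquad \Delta^-_{k,m}=-\sigma h_m(1+o(1)).$$
In particular $I_k$ is non-degenerate there. If $\sigma$ also stays bounded, then
$$|I|=(2\sqrt2+o(1))L_m,\qquad \partial I_k=\{P\pm(\sqrt\sigma+o(1))L_m\}. \tag{7}$$
To see this, note that all the critical points are at $y^-+O(h_m)$. The zeros of the two height functions are at
$$y-y^-=\pm(1+o(1))\sqrt{2h_m/d}\quad\text{and}\quad y-y^-=\pm(1+o(1))\sqrt{\sigma h_m/d}.$$
Their $T$-images have $x=x^++b(y-y^-)+O(h_m)$ and lie within $O(\sqrt{h_m})$ of one another. Since $R$ preserves $x$, the derivative estimate in (6) gives (7).

We have made no estimate of the position of $P$ relative to $I$. We consider both possibilities at $\varepsilon_m$.

*Step 4: the case $P\notin I$.* Move along $\mathcal C'$. Just after $\varepsilon_m$, the interval $I_\infty$ is non-degenerate and disjoint from $I$. All four transverse homoclinic points persist up to $\varepsilon'$, because $\varepsilon_m$ was the last zero.

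At the fixed parameter $\varepsilon'$, both $I$ and $I_\infty$ converge as $m\to\infty$ to the same non-degenerate interval. Its endpoints are the $x$-coordinates of the two points of $T(\ell_\infty)\cap W^s_{loc}$. So for large $m$ the interiors of $I$ and $I_\infty$ overlap at $\varepsilon'$. An endpoint of $I$ and an endpoint of $I_\infty$ have exchanged order.

*Step 5: the case $P\in I$.* Choose $k$ so that $\sigma\in[9,9/\lambda]$ at $\varepsilon_m$. Since $3>2\sqrt2$, formula (7) gives $I\subset\operatorname{int}I_k$ there.

Move along $\mathcal C_m$. At $\varepsilon_m$ the number $m-\theta k$ is bounded, and $k\to\infty$ with $m$. As $\theta$ can still increase by a fixed amount, $\sigma<1$ at the end of $\mathcal C_m$. Stop at the first point where $\sigma=1$. All four transverse points persist up to this point, and there (7) gives $|I_k|<|I|$. So the left endpoints or the right endpoints have exchanged order. ∎

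## 5. A cycle with a saddle of index two

Fix the curve of Proposition 4, with its transition map $T$ and transverse orbit $H$. The notation $\ell_j,S_m^\pm$ now refers to this $H$. We study $f=T_0^kT$ near $(0,y^-,0)$ for large $k$. Bars denote images under $f$, and $Y=y-y^-$.

### The saddle

By the contraction principle there is a point $p_*=(x_*,y^-,z_*)$ such that (1), evaluated at
$$(x_0,y_k,z_0)=(T^x(p_*),y^-,T^z(p_*)),$$
gives $(x_k,z_k)=(x_*,z_*)$. Let $y_*$ be the corresponding value of $y_0$. Then
$$(x_*,z_*)=\lambda^k\big((x^+,0)+o(1)\big),\qquad y_*=O(\gamma^{-k}),$$
and their $\varepsilon$-derivatives tend to zero. The map $f$ is given by
$$
\begin{aligned}
\bar x-x_*&=\lambda^k\big(T^x(p)-T^x(p_*)+E_1\big),\\
\bar z-z_*&=\lambda^kE_2,\\
T^y(p)-y_*&=\gamma^{-k}(\bar Y+E_3).
\end{aligned}\tag{8}
$$
The functions $E_i(p,\bar Y)$ vanish at $(p_*,0)$ and have derivatives $o(1)$.

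Substitute $x-x_*=\lambda^{2k}\xi$, $z-z_*=\lambda^{2k}\zeta$ and $Y=\lambda^k\eta$. Taylor's formula gives, in $C^1$ on bounded sets,
$$
\begin{gathered}
\bar\xi=b\eta+o(1),\qquad \bar\zeta=o(1),\\
(\lambda\gamma)^{-k}(\bar\eta+o(1))=M+c\xi+c'\zeta+e\eta+d\eta^2+o(1).
\end{gathered}\tag{9}
$$
Here $M=\lambda^{-2k}(T^y(p_*)-y_*)$, while $c'=\partial_zT^y$ and $e=x^+\partial_x\partial_yT^y$ are evaluated at $(0,y^-,0)$.

Define $\eta_0$ and $M_0$ by
$$e+2d\eta_0=\tfrac56bc,\qquad M_0=-(bc+e)\eta_0-d\eta_0^2.$$
The function $\lambda^{2k}(M-M_0)$ tends to $\Delta$ in $C^1$. So $\mathcal E_k=\{M=M_0\}$ is a graph over the same $\theta$-interval, converging to the tangency curve. From now on the parameter lies on $\mathcal E_k$.

The limiting fixed-point equations of (9) have the non-degenerate solution $(\xi,\eta,\zeta)=(b\eta_0,\eta_0,0)$. This gives a fixed point $Q$ of $f$, continuous in $\theta$. Linearize (9) at $Q$ and substitute $\bar v=\varrho v$ for the tangent vector. The determinant of the resulting system is a polynomial in $\varrho$ whose roots are the multipliers of $Q$. It converges to a non-zero multiple of
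$$\varrho^{\dim z}\left(\tfrac56\varrho+1\right).$$
Thus $\dim z$ multipliers tend to $0$, one tends to $-6/5$, and the last tends to infinity. For large $k$, the saddle $Q$ has index two, with real unstable multipliers
$$\nu\in[-1.3,-1.1],\qquad |\nu'|>2.$$
Let $W^{uu}(Q)$ be the strong unstable curve, corresponding to $\nu'$.

**Lemma 5.** *Fix a small $\kappa\in(0,\frac12)$, and let $\mathcal K=\{|\dot x|+\|\dot z\|\le\kappa\lambda^k|\dot y|\}$. For large $k$, at points where $|\partial_yT^y|\ge\frac12|bc|\lambda^k$, the derivative $Df$ preserves $\mathcal K$ and multiplies $|\dot y|$ in it by at least $\mathrm{const}\cdot(\lambda\gamma)^k$. This applies on a ball of radius $\mathrm{const}\cdot\lambda^k$ about $Q$.*

*Proof.* For a vector in $\mathcal K$, the derivative of $T^y$ has modulus at least $\frac14|bc|\lambda^k|\dot y|$. The last equation of (8) gives the expansion. The first two then give
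$$|\dot{\bar x}|+\|\dot{\bar z}\|\le\lambda^k\big(C|\dot y|+o(1)|\dot{\bar y}|\big)=o(\lambda^k)|\dot{\bar y}|.$$
Finally, $\partial_yT^y(Q)=\lambda^k(\frac56bc+o(1))$, and the second derivatives of $T$ are bounded. ∎

### From $Q$ to $O$

**Lemma 6.** *For large $k$, the curve $W^{uu}(Q)$ meets $W^s(O)$ transversally. The intersection orbit reaches $W^s_{loc}(O)$ at a point where $x$ has the sign of $x_H$ and the tangent plane to $W^u(Q)$ has finite slope.*

*Proof.* We choose $\delta$ small and $L$ large, then $K$ large, then $k$ large. For $L\lambda^k\le s\le\delta/K$, define an *$s$-arc* to be an arc of $W^{uu}(Q)$ that

- is tangent to $\mathcal K$;
- is a graph over $Y\in[s,Ks]$ or over $Y\in[-Ks,-s]$;
- satisfies $|x-x_*|+\|z-z_*\|\le\lambda^k|Y|$.

The cone $\mathcal K$ at $Q$ contains an eigenvector, which by Lemma 5 belongs to $\nu'$. Iterating $W^{uu}_{loc}(Q)$ and using Lemma 5, we obtain an arc through $Q$ that is tangent to $\mathcal K$ and extends much farther than $\lambda^k$ on both sides. Since $Q$ has bounded coordinates $(\xi,\eta,\zeta)$, this arc contains an $s$-arc with $s=L\lambda^k$.

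On any $s$-arc, Taylor's formula gives
$$T^y-y_*=dY^2+O(\lambda^{2k}+\lambda^k|Y|+\delta Y^2).$$
Both $\partial_yT^y$ and the derivative of $T^y$ along the arc equal $2dY+O(\lambda^k+\delta|Y|)$. So these derivatives have modulus at least $|d|\,|Y|$, Lemma 5 applies, and
$$\tfrac12Y^2\le (T^y-y_*)/d\le2Y^2. \tag{10}$$
In particular, $(T^y-y_*)/d$ is monotone on the arc and covers $[2s^2,K^2s^2/2]$.

Put $s'=4|d|\gamma^ks^2$. Then $s'/s\ge4|d|L(\lambda\gamma)^k\to\infty$. Suppose $Ks'\le\delta$. If $\bar Y$ has the sign of $d$ and $|\bar Y|\in[s',Ks']$, then $E_i=o(|\bar Y|)$, and so
$$\gamma^{-k}(\bar Y+E_3)/d\in[3s^2,5Ks^2].$$
The last equation of (8) is therefore solvable on the arc. The first two equations give $|\bar x-x_*|+\|\bar z-z_*\|\le\lambda^k|\bar Y|$. Thus the image contains an $s'$-arc.

After finitely many repetitions we reach an $s$-arc with $Ks'>\delta$. Then $\gamma^{-k}<4K|d|s^2/\delta$. Hence $|y_*/d|\le CKs^2$, with $C$ independent of $K$ and $k$. On this arc, $T^y/d$ covers
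$$[\,2(1+CK)s^2,\ K^2s^2/4\,].$$
The ratio of these endpoints tends to infinity with $K$. By (2), the heights of the sheets $S_m^\pm$ are asymptotically geometric, with both signs available. So for large $K$, the $T$-image of the arc crosses a sheet whose heights divided by $d$ lie in this interval. The index $m$ is large because $\delta$ is small.

At the crossing $|T^y|\ge2|y_*|$, so (10) gives $\gamma^{-m}=O(Y^2)$. The graph defining the sheet then has derivative $O(Y^2)$, which is much smaller than $|d|\,|Y|$. The crossing is transverse. Its orbit arrives near the arrival point of $H$ or $RH$, so $x$ has the sign of $x_H$ there.

By Lemma 1, $f$ sends planes of small slope to planes of slope $o(1)$. The iterates of a generic such plane at $Q$ converge to the unstable plane, which therefore has small slope. So do the tangent planes to $W^u(Q)$ along all the arcs constructed above. Applying Lemma 1 to the remaining transitions finishes the proof. ∎

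### From $O$ to $Q$

**Lemma 7.** *The stable manifold of $T(Q)$ contains a graph $(x,y)=\Phi(z)$ over the whole $z$-range of the box. It is continuous in $\theta$, and $\Phi\to(x^+,0)$ in $C^1$ as $k\to\infty$. Its $T_0^k$-image, and all further $f$-images, lie within $o(\lambda^k)$ of $Q$.*

*Proof.* Consider graphs $(x,y)=\Phi(z)$ through $T(Q)$ with a fixed small Lipschitz bound. Since $J(T)\ne0$, the $T$-preimage of such a graph is, in a fixed neighbourhood of $Q$, a graph $(x,y)=\Psi(z)$ with bounded Lipschitz constant.

Substitute (1) into $(x_k,y_k)=\Psi(z_k)$, and divide the first equation by $\lambda^k$. The result has the form
$$(x_0,y_k)=\text{an }o(1)\text{-Lipschitz function of }(x_0,y_k,z_0),$$
and the orbit of $Q$ satisfies it. So it defines a new graph through $T(Q)$, over the whole $z$-range, with Lipschitz constant $o(1)$. On this graph $T_0^k$ has Lipschitz constant $o(\lambda^k)$, because $z_k$ does and the image lies in the graph of $\Psi$.

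This graph transform has a fixed point by Schauder's theorem. The fixed graph is contracted by $TT_0^k$, so it is a finite pull-back of the local stable manifold of $T(Q)$. It is therefore unique, smooth and continuous in $\theta$. ∎

For large $j\le\infty$, the curve $T_H(\ell_j)$ is a graph over $y$ near the arrival point of $H$. It meets the hypersurface $y=\Phi^y(z)$ in one point. The value of $x-\Phi^x(z)$ at this point is continuous in $\theta$, and it tends uniformly to $x_H-x^+$ as $k,j\to\infty$.

Fix a large $k$. By Proposition 4, for every large $j$ there is a parameter $\theta_j$ on $\mathcal E_k$ at which
$$T_H(\ell_j)\cap\operatorname{graph}\Phi\ne\emptyset. \tag{11}$$
Pass to a subsequence with $\theta_j\to\theta_\infty$. At $\theta_\infty$ there is a point $q\in W^u_{loc}(O)$ with $T_H(q)\in\operatorname{graph}\Phi$. Together with Lemma 6, this gives a heterodimensional cycle between $O$ and $Q$. **This proves part (a) of the Theorem.**

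## 6. A robust cycle in the same family

We stay on $\mathcal E_k$, near $\theta_\infty$. Apply (N1) and (N2) to $f^{-1}$ at $Q$. We get coordinates $(u,v,w)$, respectively weak unstable, strong unstable and stable, in which
$$W^s_{loc}(Q)=\{u=v=0\},\quad W^u_{loc}(Q)=\{w=0\},\quad W^{uu}_{loc}(Q)=\{u=w=0\}.$$
On $W^u_{loc}(Q)$ we have $\bar u=\nu u$. The iterates $f^n$ are given by
$$u_0=\nu^{-n}(u_n+o(1)),\qquad v_0=\nu^{-n}o(1),\qquad w_n=o(1), \tag{12}$$
with $o(1)$ in $C^1$ as functions of $(u_n,v_n,w_0)$. Let $B$ be the stable block of $Df(Q)$, and choose a norm with $\|B\|<1$.

### The two transitions

Let $T_{OQ}=f^NT_0^kT_H$ near $q$, with $N$ fixed so that $T_{OQ}(q)\in W^s_{loc}(Q)$. It has two non-degeneracy properties at $q$.

First, $\partial v/\partial y\ne0$. Indeed, the tangent to $\ell_k$ lies in $\mathcal K$ by (2). By Lemmas 5 and 7, it grows faster than $2^n$ under $f^n$. Vectors in the invariant field $\{\dot v=0\}$ along $W^s_{loc}(Q)$ have exponential growth rate at most $|\nu|<2$.

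Second, $\det\partial(u,v)/\partial(x,y)\ne0$. Indeed, $DT_H\{\dot z=0\}$ has bounded slope, so it is transverse to the graph of $\Phi$.

We can thus write $T_{OQ}$ by expressing $(u,w,y)$ in terms of $(x,v,z)$. In this form,
$$u=t(\theta)+ax+O(|v|+\|z\|+x^2),\qquad a\ne0,\quad t(\theta_\infty)=0.$$
By (11) and (2), $0=t(\theta_j)+\lambda^j(ax_H+o(1))$. Therefore
$$t\text{ takes values of the sign of }-ax_H\text{ arbitrarily close to }\theta_\infty. \tag{13}$$

Next take a point $(0,\pm\rho/2,0)\in W^{uu}_{loc}(Q)$ on the orbit given by Lemma 6 at $\theta_\infty$. By going backwards along the orbit, we can make $\rho>0$ arbitrarily small. Let $T_{QO}$ be the iterate taking this point to $W^s_{loc}(O)$.

Transversality means $\partial y/\partial v\neq0$, so we can express $(x,z,v)$ in terms of $(u,y,w)$. Let $\chi(u,w)$ be the value of $x$ at $y=0$. Put $\chi_0=\chi(0,0)$ and $\chi_1=\partial_u\chi(0,0)$. By Lemma 6, $\chi_0$ has the sign of $x_H$, and
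$$\chi_1=\det\frac{\partial(x,y)}{\partial(u,v)}\Big/\frac{\partial y}{\partial v}\ne0.$$

### Two nearly affine maps

Rescale by
$$u=\delta U,\qquad v=\rho V,\qquad w=\delta^2W,$$
with a new constant $0<\delta\ll\rho$. Let $\mathcal B=\{|U|\le4,\ |V|\le1,\ \|W\|\le1\}$.

The map $f$ is $C^2$, and both $\bar u-\nu u$ and $\bar w$ vanish on $\{w=0\}$. Hence $G_0:=f$, written in terms of $(U,\bar V,W)\in\mathcal B$, is $O(\rho)$-close in $C^1$ to
$$\bar U=\nu U,\qquad V=\bar V/\nu',\qquad \bar W=BW. \tag{14}$$

The second map is $G_1=f^nT_{OQ}T_0^jT_{QO}$. We choose $\theta$, $j$ and $n$ as follows. By (13) and the intermediate value theorem, every neighbourhood of $\theta_\infty$ contains, for all large $j$, a solution of
$$t(\theta)=-a\lambda^j(\chi_0+1.1\,\delta\chi_1). \tag{15}$$
All coefficients here are evaluated at $\theta$. At such a solution choose $n$ so that
$$A:=a\chi_1\nu^n\lambda^j\quad\text{satisfies}\quad \tfrac32\le|A|\le2.$$
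This is possible because $|\nu|<4/3$. Note that $n\to\infty$ with $j$, while $\nu^n\lambda^j$ and $\nu^nt$ stay bounded.

Combine (1), (12) and the two transitions. On entering $T_{OQ}$ we have
$$x=\lambda^j(\chi(u,w)+o(1)),\qquad z=\lambda^jo(1),$$
and on leaving it we have $v=\nu^{-n}o(1)$. After these three variables are multiplied by $\nu^n$, the equations are a $C^1$-small perturbation of a triangular system. The implicit function theorem gives
$$\bar u=\nu^nt+a\nu^n\lambda^j\chi(u,w)+o(1),\qquad \bar w=o(1),$$
in $C^1$ as functions of $(u,\bar v,w)$. The initial coordinate $v$ differs by $o(1)$ in $C^1$ from the graph $T_{QO}^{-1}(W^s_{loc}(O))$.

Now substitute (15) and rescale. Up to a $C^1$-error $O_\rho(\delta)+o(1)$, where $o(1)\to0$ as $j\to\infty$ and $\theta\to\theta_\infty$, the map $G_1$ is
$$\bar U=A(U-1.1),\qquad V=\pm\tfrac12,\qquad \bar W=0. \tag{16}$$
Choosing first $\rho$, then $\delta$, then $\theta$ and $j$, we make the errors in (14) and (16) as small as we wish.

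### The blender

Solve (14) and (16) for $U$. For each $G_i$, the resulting map
$$(\bar U,\bar V,W)\longmapsto(U,V,\bar W)$$
is a contraction of $\mathcal B$ into its interior, in the maximum norm.

By the contraction principle in sequence space, every itinerary in $\{0,1\}^{\mathbb Z}$ is realized by a unique orbit of the maps $G_i$ in $\mathcal B$, depending continuously on the itinerary. The same derivative bounds give invariant cones, uniformly expanded around the $(U,V)$-plane and uniformly contracted around the $W$-space. The corresponding $F_\varepsilon$-orbits therefore form a compact transitive hyperbolic set $\Lambda$ of index two, containing $Q$. A point with an infinite forward itinerary in $\mathcal B$ lies in $W^s(\Lambda)$.

Let $\mathcal D$ be the class of $C^1$ curves $(U(V),V,W(V))$ in $\mathcal B$, defined for $|V|\le1$, such that
$$|U'|,\ \|W'\|\le0.01,\qquad U(0)\in[-1,\,1.5].$$

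**Every curve in $\mathcal D$ has a subarc whose image under $G_0$ or $G_1$ belongs to $\mathcal D$.** Under either map the image is a graph over $|\bar V|\le1$. It satisfies the derivative bounds because $|\nu/\nu'|<1$ and $\|B\|<1$ in (14), and $V$ is constant in (16). It remains to check its position.

- If $U(0)\in[-1,0.7]$, use $G_0$. Up to a small error, $\bar U(0)\in[-0.91,1.3]$.
- If $U(0)\in[0.7,1.5]$, use $G_1$. Up to a small error, $|\bar U(0)|\le2\cdot0.41=0.82$.

Both ranges lie strictly inside $[-1,1.5]$, which proves the claim. Repeating the step gives nested compact subarcs, and a common point has an infinite forward itinerary. So every curve in $\mathcal D$ meets $W^s(\Lambda)$.

The manifold $W^u(O)$ contains a curve of $\mathcal D$. Indeed, for fixed $n_0$, formula (12) shows that $f^{n-n_0}T_{OQ}(W^u_{loc}(O))$ contains the graph
$$u=\nu^{-n_0}(\nu^nt)+o(1),\qquad w=o(1),\qquad |v|\le\rho,$$
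with $o(1)$ in $C^1$. Since $\nu^nt$ is bounded, we can fix $n_0$, before choosing $j$, so that $|U|\le\frac12$ on this graph. For large $j$ it lies in the interior of $\mathcal D$.

Thus $W^u(O)\cap W^s(\Lambda)\ne\emptyset$. Also $W^u(\Lambda)\supset W^u(Q)$ meets $W^s(O)$ transversally, by Lemma 6.

Once all choices are fixed, this argument uses only that transverse intersection and strict $C^1$ inequalities for two fixed iterates and one compact arc of $W^u(O)$. It therefore applies to every $C^1$-close diffeomorphism. The set defined by the perturbed maps $G_i$ is the continuation of $\Lambda$, since orbits with the same itinerary stay uniformly close. The cycle is $C^1$-robust. In particular, it exists on an open set of the parameter plane. **This proves part (b).** ∎

## 7. Proofs of the corollaries

*Corollary A.* For each $n$, consider the set of $\theta$ such that $F_{(\mu,\theta)}$ has a robust cycle through $O$ for some $0<|\mu|<1/n$. It is open by robustness. It is dense by the Theorem, applied at each point $(0,\theta)$. Intersect these sets over $n$. ∎

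*Corollary B.* A homoclinic orbit $\Gamma$ is disjoint from $R\Gamma$. Otherwise $Rp=F^np$ for some $p\in\Gamma\cap W^u_{loc}(O)$, and so $p=F^{2n}p$. This forces $n=0$, which is impossible because $R$ reverses $y$.

A perturbation supported near one point of $\Gamma$ can therefore be copied by $R$ to give a symmetric perturbation. Arbitrarily small perturbations of this kind make the tangency quadratic and regular. Another one splits it without changing $\theta$. A symmetric perturbation that rescales $y$ near $O$ changes $\theta$. The last two form an unfolding, and the Theorem applies. ∎

*Corollary C.* We use two known facts, both recalled in [LT20, Section 1].

1. Fields with a symmetric pair of homoclinic loops are $C^\infty$-dense among symmetric Lorenz-like fields [ABS, TS].
2. After a small periodic perturbation, the period map has a unique chain-transitive attractor in the trapping region. It consists of the points attainable from $O$ by $\epsilon$-orbits for every $\epsilon>0$ [TS].

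By the first fact, we may assume that the flow $\varphi_t$ has a loop. Then $\varphi_\tau$ has a homoclinic tangency. The perturbations in Corollary B can be written as $\varphi_\tau\psi_\tau$, where $\psi_t$ is a small, compactly supported, symmetric isotopy from the identity, constant near $t=0$ and $t=\tau$. The isotopy $\varphi_t\psi_t$ is generated by a small symmetric $\tau$-periodic perturbation of the field.

The resulting cycle is robust. So we may approximate this perturbation by a polynomial and trigonometric one, and then average it over $R$. Since $W^u(O)$ meets $W^s(\Lambda)$ and $\Lambda$ is transitive, the second fact places the cycle in the attractor.

The classical Lorenz system is Lorenz-like by Tucker's theorem [T]. Its exponents at the origin are $-8/3$ and approximately $11.83$ and $-22.83$. Its symmetry fixes the weak stable axis and reverses the unstable direction. So (H1) holds, whereas (C4) fails because $-8/3+11.83/2>0$. ∎
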